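\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GLD}{\Gamma_{LD}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\msep}{\operatorname{max-sep}_{RB}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\title{A note on locating-dominating sets in worst-case orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for almost every graph on $n$ vertices, every orientation has a locating-dominating set of size $O(\log n)$. We also show that every graph has an orientation whose location-domination number is more than half that of the graph. Both bounds are tight, the first up to a constant factor, and they settle two open problems of Bousquet, Deschamps, Lehtil\"a and Parreau. Our method extends to random graphs of every density, and it also answers a question of Dev, Dey, Foucaud, Klasing and Lehtil\"a on red-blue separation.
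\end{abstract}

\section{Introduction}
\subsection{Background and results}

This note is about how hard it is to locate the vertices of a graph when an adversary chooses the directions of its edges (definitions are collected in Section~\ref{section: defs}). For domination alone, the problem goes back to the work of Erd\H{o}s~\cite{erdos} on tournaments, and it was taken up for general graphs by Caro and Henning~\cite{caro2011,caro2012}.

Locating-dominating sets are due to Slater~\cite{slater}, and their directed version was studied by Foucaud, Heydarshahi and Parreau~\cite{fhp}. Bousquet, Deschamps, Lehtil\"a and Parreau~\cite{bdlp} introduced the \emph{upper directed location-domination number} $\GLD(G)$, which is the maximum of the location-domination number $LD(D)$ over all orientations $D$ of $G$. Counting neighbourhoods gives $n\leq \GLD(G)+2^{\GLD(G)}-1$ for an $n$-vertex graph, so $\GLD(G)$ is at least logarithmic in $n$. In~\cite{bdlp} it is shown to be at least a power of $n$ for perfect, triangle-free and claw-free graphs, and the following problem is left open.

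\begin{question}[\cite{bdlp}]\label{question: log}
Are there graphs $G$ on $n$ vertices with $\GLD(G)=O(\log n)$?
\end{question}

\noindent We prove that almost all graphs have this property. More generally, we find the order of $\GLD$ for the binomial random graph at every density.

\begin{theorem}\label{theorem: random}
There are absolute constants $c,C>0$ such that the following holds. Let $p=p(n)\in[0,1]$ and $d=\max\{2,\,n\min(p,1-p)\}$. Then with high probability
\[
c\,\frac{n\log d}{d}\leq \GLD(G(n,p))\leq C\,\frac{n\log d}{d}.
\]
In particular, the minimum of $\GLD(G)$ over all $n$-vertex graphs $G$ is $\Theta(\log n)$.
\end{theorem}

\begin{remark}\label{remark: mu}
The upper bound comes from a deterministic statement, Claim~\ref{claim: deterministic}. This also yields an estimate valid for all graphs on $n\geq2$ vertices. In terms of the undirected parameter $\mu=\mu(G)$ of Section~\ref{section: defs},
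\[
\mu\leq \GLD(G)\leq 44\mu+384\mu\log\frac{n}{2\mu}.
\]
Thus $\mu$ plays the part for location that the independence number plays in the bounds of Caro and Henning~\cite{caro2011} for domination.
\end{remark}

A second problem from~\cite{bdlp} compares $\GLD(G)$ with the undirected parameter $LD(G)$. One has $\GLD(G)\geq LD(G)$ for bipartite, cubic and outerplanar graphs~\cite{bdlp}. On the other hand, $LD(K_n)=n-1$ and $\GLD(K_n)=\lceil n/2\rceil$ for $n\geq 2$, by~\cite{fhp}. The general bound obtained in~\cite{bdlp} is $\GLD(G)\geq LD(G)/\lceil\log_2\Delta+1\rceil$, where $\Delta$ is the maximum degree.

\begin{question}[\cite{bdlp}]\label{question: ratio}
Is $\GLD(G)/LD(G)$ bounded below by a positive constant?
\end{question}

\noindent The answer is yes, and complete graphs of even order are extremal.

\begin{theorem}\label{theorem: ratio}
Every non-empty graph $G$ has an acyclic orientation $D$ with $LD(G)\leq 2LD(D)-1$. In particular, $LD(G)\leq 2\GLD(G)-1$.
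\end{theorem}

Finally, the adversary may choose a colouring instead of an orientation. Dev, Dey, Foucaud, Klasing and Lehtil\"a~\cite{dev} compared the number $\sep(G)$ of vertices needed to separate all pairs with the number $\msep(G)$ needed to separate red from blue in the worst colouring. They proved that the ratio is at most $\lceil\log_2 n\rceil$, gave examples where it equals $2$, and left open whether their upper bound is reached. We determine the order of the largest ratio.

\begin{theorem}\label{theorem: redblue}
Every identifiable graph $G$ on $n\geq 2$ vertices satisfies
\[
\sep(G)\leq \bigl(7+8\log(2\log_2 n)\bigr)\msep(G).
\]
For every large $n$, some identifiable graph $G$ on $n$ vertices satisfies
\[
\sep(G)\geq \tfrac14(\log_2\log_2 n-1)\msep(G).
\]
\end{theorem}

\subsection{Definitions and notation}\label{section: defs}

Graphs are finite and simple, and logarithms without a subscript are natural. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

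Let $G=(V,E)$ be a graph, and write $\alpha(G)$ for its independence number. A set $S\subseteq V$ is \emph{locating-dominating} in $G$ if the sets $N(v)\cap S$, for $v\in V\setminus S$, are non-empty and pairwise distinct. For an orientation $D$ of $G$ the definition is the same, with the in-neighbourhood $N^-(v)$ in place of $N(v)$. The least sizes of such sets are $LD(G)$ and $LD(D)$. The out-neighbourhood of $v$ is denoted by $N^+(v)$.

A \emph{pair} is a set of two vertices, adjacent or not. A \emph{$k$-pairing} is a set of $k$ disjoint pairs, and a \emph{couple} of a pairing consists of two of its pairs. A set $T$ \emph{splits} a pair $e$ if $|T\cap e|=1$. Given a ground set $U$ and a family of sets $\cA$, the \emph{$\cA$-classes} are the maximal subsets of $U$ containing no pair split by a member of $\cA$. They partition $U$.

Two disjoint pairs $e,f$ \emph{cross} in $G$ if some vertex of $e$ has exactly one neighbour in $f$, and some vertex of $f$ has exactly one neighbour in $e$. Equivalently, the edges between $e$ and $f$ number one or three, or are two disjoint edges. We let $\mu(G)$ be the largest size of a pairing with no crossing couple. Crossing, and hence $\mu$, is unchanged when $G$ is replaced by its complement. Pairing up the vertices of an independent set shows that $\mu(G)\geq\lfloor\alpha(G)/2\rfloor$.

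Lastly, $G$ is \emph{identifiable} if its closed neighbourhoods $N[v]$ are distinct. A set $S$ \emph{separates} a pair if $N[w]$ splits that pair for some $w\in S$. For identifiable $G$, we write $\sep(G)$ for the least size of a set separating all pairs. We write $\msep(G)$ for the least $k$ such that, for every red-blue colouring of $V$, some set of at most $k$ vertices separates all bichromatic pairs.

\section{Proof of Theorem~\ref{theorem: random}}

Given an orientation, we shall find a random vertex whose out-neighbourhood splits each pair with reasonable probability, provided the pair avoids a small exceptional set. This fractional solution must then be rounded. Plain sampling loses a factor of $\log n$, which is too much when $d=n^{o(1)}$, so we start with a more economical rounding.

Choosing a set that is extremal for a count of its classes is an established technique in location-domination~\cite{ggm,fhls,bcfjm}. Here we use a truncated count, in which small classes receive only fractional credit. The last step of the proof is the greedy argument behind Bondy's theorem~\cite{bondy}.

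\begin{claim}\label{claim: rounding}
Let $k\geq1$ be an integer, let $N\geq k$ and $0<\delta\leq1$, and let $U$ be a set with $|U|\leq N$. Suppose that a finite family of sets $\cT$ carries a probability distribution under which each pair in $U$ is split with probability at least $\delta$. Then some subfamily of $\cT$ of size at most
\[
6k+\frac{4}{\delta}\log\frac Nk
\]
splits all pairs in $U$.
\end{claim}

\begin{proof}
Put $b=N/k$ and $t=\lceil(2/\delta)\log b\rceil$. For $\cA\subseteq\cT$, define
\[
s(\cA)=\sum_{Y}\min\{1,|Y|/b\},
\]
where $Y$ runs over the $\cA$-classes. Then $0\leq s(\cA)\leq k$. Choose $\cA$ to maximise $s(\cA)-|\cA|$ and, subject to this, to be as large as possible. Comparison with the empty family gives $|\cA|\leq k$.

Cutting a class in two never decreases $s$, and it increases $s$ by $1$ if both parts have size at least $b$. By the choice of $\cA$, therefore, no $T\in\cT$ cuts an $\cA$-class into two parts of size at least $b$.

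Say that $T$ \emph{confines} $u\in U$ if the $(\cA\cup\{T\})$-class of $u$ has size less than $b$. Let $q(u)$ be the probability that a random $T$ confines $u$. If $u,v$ are distinct elements of one $\cA$-class, then any $T$ splitting $\{u,v\}$ confines at least one of them, and so $q(u)+q(v)\geq\delta$. Each $\cA$-class thus has at most one element with $q(u)<\delta/2$, and a class of size less than $b$ has none. It follows that there are at most $k$ such elements in all.

Sample $t$ sets independently from $\cT$. An element with $q(u)\geq\delta/2$ is confined by none of them with probability at most $e^{-\delta t/2}\leq1/b$, and $|U|/b\leq k$. Hence there is a family $\cB$ of at most $t$ sets such that all but at most $2k$ elements lie in $(\cA\cup\cB)$-classes of size less than $b$.

These small classes contain at most $Nb/2=kb^2/2$ pairs in total. A second sample of $t$ sets leaves any given pair unsplit with probability at most $e^{-\delta t}\leq b^{-2}$. So some family $\cC$ of at most $t$ sets splits all but at most $k/2$ of these pairs. The number of $(\cA\cup\cB\cup\cC)$-classes is then at least $|U|-5k/2$.

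As long as some pair is unsplit, we add a member of $\cT$ that splits it. Each addition increases the number of classes, so there are at most $5k/2$ additions. Altogether we have used at most $k+2t+5k/2\leq 6k+(4/\delta)\log b$ sets.
\end{proof}

The reason for considering crossing pairs is that no orientation can hide them from each other.

\begin{claim}\label{claim: crossing}
Let $e,f$ cross in $G$. In every orientation of $G$, either $N^+(w)$ splits $f$ for some $w\in e$, or $N^+(w)$ splits $e$ for some $w\in f$.
\end{claim}

\begin{proof}
Otherwise each of the four vertices sends zero or two arcs to the other pair. There is an edge between $e$ and $f$, so we may assume that some $u\in e$ sends two arcs to $f$. No vertex of $f$ sends an arc to $u$, and hence no vertex of $f$ sends any arc to $e$. All edges between the two pairs are therefore directed from $e$ to $f$. Each vertex of $e$ then has zero or two neighbours in $f$, contrary to the definition of crossing.
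\end{proof}

We now come to the main estimate. Its proof uses the minimax theorem to isolate an exceptional set, as in Nisan's proof of Impagliazzo's hard-core lemma~\cite{impagliazzo}. It also uses a symmetrisation of the kind familiar from fractional domination in digraphs (see e.g.~\cite{hlnt}).

\begin{claim}\label{claim: deterministic}
Let $G$ be a graph on $n$ vertices, let $2\leq k\leq n$, and let $0<\varepsilon\leq1$. If every $k$-pairing has at least $\varepsilon\binom k2$ crossing couples, then
\[
\GLD(G)\leq 22k+\frac{192}{\varepsilon}\log\frac nk.
\]
\end{claim}

\begin{proof}
We may assume that $n\geq16k$. Fix an orientation $D$, and consider the following zero-sum game. The first player chooses a vertex $w$, and the second chooses an $8k$-pairing $M$. The first player receives the proportion of the pairs of $M$ that are split by $N^+(w)$. We show that the value of this game is at least $\varepsilon/48$.

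Fix a mixed strategy of the second player. Let $\pi$ be the distribution of the pair obtained by drawing $M$ from this strategy and then choosing a pair of $M$ uniformly. Any given vertex lies in a $\pi$-random pair with probability at most $1/(8k)$. Two independent $\pi$-random pairs therefore intersect with probability at most $1/(4k)$.

Draw $e_1,\dots,e_{2k}$ independently from $\pi$. The expected number of index sets $\{i,j\}$ with $i\neq j$ and $e_i\cap e_j\neq\emptyset$ is less than $k/2$. So with probability at least $1/2$ there are at most $k$ of them. In that event, discarding one index from each leaves at least $k$ disjoint pairs, and these contain at least $\varepsilon\binom k2$ crossing couples. Taking expectations, we get
\[
\mathbb{P}(e_1\text{ and }e_2\text{ cross})\geq\frac{\varepsilon}{2}\binom k2\Big/\binom{2k}{2}=\frac{\varepsilon(k-1)}{4(2k-1)}\geq\frac{\varepsilon}{12}.
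\]
By Claim~\ref{claim: crossing} and symmetry, with probability at least $\varepsilon/24$ there is $w\in e_1$ such that $N^+(w)$ splits $e_2$. Since $e_1$ and $e_2$ are independent, the first player earns at least $\varepsilon/48$ on average by playing a uniformly random vertex of $e_1$.

The minimax theorem now gives a distribution $\nu$ on $V$ that earns at least $\varepsilon/48$ against every $8k$-pairing. Call a pair \emph{bad} if, for $w$ drawn from $\nu$, it is split by $N^+(w)$ with probability less than $\varepsilon/48$. There cannot be $8k$ disjoint bad pairs. Let $X$ be the union of a maximal family of disjoint bad pairs. Then $|X|\leq16k-2$, and $V\setminus X$ contains no bad pair.

Apply Claim~\ref{claim: rounding} to the family of out-neighbourhoods, with $U=V\setminus X$, $N=n$ and $\delta=\varepsilon/48$. We obtain a set $W$ of at most $6k+(192/\varepsilon)\log(n/k)$ vertices whose out-neighbourhoods split all pairs in $U$. The vertices outside $S=X\cup W$ then have distinct in-neighbourhoods in $S$. At most one of these in-neighbourhoods is empty, and adding the corresponding vertex to $S$ gives a locating-dominating set of $D$ of the required size.
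\end{proof}

Next we verify the bounds in Remark~\ref{remark: mu}. The lower one will be needed for random graphs.

\begin{claim}\label{claim: mu}
If $G$ has $n\geq2$ vertices and $\mu=\mu(G)$, then $\mu\leq\GLD(G)\leq44\mu+384\mu\log(n/(2\mu))$.
\end{claim}

\begin{proof}
Let $M$ be a $\mu$-pairing with no crossing couple. Each couple of $M$ can be labelled $e,f$ so that every vertex of $e$ has zero or two neighbours in $f$. Direct all edges between them from $e$ to $f$. Direct the edges with exactly one end in $\bigcup M$ away from $\bigcup M$, and orient the remaining edges arbitrarily. Now the two vertices of any $f\in M$ have the same in-neighbours outside $f$. Every locating-dominating set must therefore meet each pair of $M$, which proves the lower bound.

Every $2\mu$-pairing has at least $\mu$ crossing couples. Indeed, otherwise we could delete one pair from each crossing couple and keep more than $\mu$ pairs, no two of which cross. The upper bound follows from Claim~\ref{claim: deterministic} with $k=2\mu$ and $\varepsilon=1/(2\mu)$.
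\end{proof}

For the rest of this section, let $G=G(n,p)$. Both $\mu$ and the hypothesis of Claim~\ref{claim: deterministic} are invariant under complementation, and our bounds will use nothing else about $G$. We may thus assume that $p\leq1/2$. The failure probabilities below are bounded by functions of $n$ alone that tend to zero, so it does not matter if $p(n)$ moves between the cases. We use the Chernoff bound
\begin{equation}\label{eq: chernoff}
\mathbb{P}\bigl(\mathrm{Bin}(m,p)\leq mp/2\bigr)\leq e^{-mp/8}.
\end{equation}

\begin{claim}\label{claim: random crossing}
Suppose that $d=np\geq2$, and that $k=\lceil500(\log d)/p\rceil$ is at most $n/2$. With high probability, every $k$-pairing has at least $\frac p8\binom k2$ crossing couples.
\end{claim}

\begin{proof}
Suppose first that $p\geq n^{-9/10}$. Then $\log d\geq\frac1{10}\log n$, and so $(k-1)p\geq48\log n$. With $q=1-p$, two disjoint pairs cross with probability
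\[
4pq^3+4p^3q+2p^2q^2=2pq(2-3pq)\geq p.
\]
These events are independent for the different couples of a fixed pairing. By~\eqref{eq: chernoff} and a union bound, the probability that some $k$-pairing has at most $\frac p2\binom k2$ crossing couples is at most
\[
n^{2k}\exp\bigl(-pk(k-1)/16\bigr)\leq n^{-k}.
\]

Now suppose that $p<n^{-9/10}$. The expected number of copies of $K_{2,3}$ is at most $n^5p^6\leq n^{-2/5}$. So with high probability every pair has at most two common neighbours. Also, by~\eqref{eq: chernoff}, the probability that some set of $2k$ vertices spans at most $\frac p2\binom{2k}2$ edges is at most
\[
\Bigl(\frac{en}{2k}\Bigr)^{2k}\exp(-pk^2/8)\leq d^{2k}d^{-62k}\leq2^{-60k}.
\]
Since $k\geq n^{9/10}$, with high probability every set of $2k$ vertices spans at least $pk^2/2$ edges.

Assume that both properties hold, and let $M$ be a $k$-pairing. At most $k$ edges lie inside pairs of $M$. If two pairs of $M$ are joined by an edge but do not cross, then one of them contains a common neighbour of the other. There are thus at most $2k$ such couples, and they account for at most $8k$ edges. A crossing couple accounts for at most three edges. As $pk\geq300$, the number of crossing couples is at least
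\[
\frac{pk^2/2-9k}{3}\geq\frac{pk^2}{16}\geq\frac p8\binom k2.\qedhere
\]
\end{proof}

The lower bound rests on a standard estimate, which we prove in the form we need.

\begin{claim}\label{claim: alpha}
There is an absolute constant $c'>0$ such that, with high probability, $\alpha(G)\geq c'(n/d)\log d$.
\end{claim}

\begin{proof}
Let $d_0$ be a large constant. Suppose first that $d=np\geq d_0$, and put $a=(\log d)/(4p)$, so that $a\leq n/2$. Fix a set $A$ of at most $a$ vertices. Each vertex outside $A$ independently has no neighbour in $A$ with probability at least $(1-p)^a\geq e^{-2pa}=d^{-1/2}$. Hence $A$ is dominating with probability at most $\exp(-n/(2\sqrt d))$. For $d_0$ large, the number of choices for $A$ is at most
\[
(en/a)^a\leq d^{2a}=\exp\Bigl(\frac{n(\log d)^2}{2d}\Bigr)\leq\exp\Bigl(\frac{n}{4\sqrt d}\Bigr).
\]
So with probability at least $1-\exp(-\sqrt n/4)$, no set of size at most $a$ is dominating. Maximal independent sets are dominating, and hence $\alpha(G)>a$.

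If $np<d_0$, we view $G$ as a spanning subgraph of $G(n,d_0/n)$. The first case then gives $\alpha(G)\geq n(\log d_0)/(4d_0)$ with high probability, which suffices because $(\log d)/d\leq1$.
\end{proof}

We can now put the pieces together. Since $(n/d)\log d\to\infty$, the lower bound in Theorem~\ref{theorem: random} follows from Claim~\ref{claim: alpha} and the inequalities $\GLD(G)\geq\mu(G)\geq\lfloor\alpha(G)/2\rfloor$.

For the upper bound, the trivial estimate $\GLD(G)\leq n$ is enough if $np<2$. Otherwise let $k=\lceil500(\log d)/p\rceil$, so that $k\leq501(\log d)/p$ and $n/k\leq d$. If $k>n/2$, the trivial estimate is again enough. In the remaining case, Claims~\ref{claim: deterministic} and~\ref{claim: random crossing} show that with high probability
\[
\GLD(G)\leq22k+\frac{1536}{p}\log d=O\Bigl(\frac{n\log d}{d}\Bigr).
\]
Taking $p=1/2$ gives graphs with $\GLD(G)=O(\log n)$, and the counting bound from the introduction shows that no smaller order is possible. Theorem~\ref{theorem: random} is proved.\qed

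\section{Proof of Theorem~\ref{theorem: ratio}}

We build a locating-dominating set of $G$ and a bad orientation of $G$ at the same time. The construction resembles the maximal matching bound for vertex covers. Nested sequences of pairs of a similar kind appear in the work of Mandrick and Vatter~\cite{mv} on lettericity.

Start with $X_0=\emptyset$. Given $X_{i-1}$, stop if it is locating-dominating in $G$. If some vertex $v\notin X_{i-1}$ has no neighbour in $X_{i-1}$, put $P_i=\{v\}$. Otherwise there are distinct $u,v\notin X_{i-1}$ with the same neighbourhood in $X_{i-1}$, and we put $P_i=\{u,v\}$. In both cases let $X_i=X_{i-1}\cup P_i$.

Suppose that the process stops at $X_m$. The set $P_1$ is a singleton, and so
\begin{equation}\label{eq: upper}
LD(G)\leq|X_m|\leq2m-1.
\end{equation}
List the vertices of $P_1,\dots,P_m$ in this order, followed by all remaining vertices. Let $D$ be the acyclic orientation in which each edge is directed from its earlier end to its later end.

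\begin{claim}\label{claim: meets}
Every locating-dominating set $S$ of $D$ meets each of $P_1,\dots,P_m$.
\end{claim}

\begin{proof}
The in-neighbours of a vertex $v\in P_i$ outside $P_i$ are exactly its neighbours in $X_{i-1}$. If $P_i=\{v\}$, then $v$ has no in-neighbour, so $v\in S$. If $P_i=\{u,v\}$ and $S$ misses $P_i$, then $N^-(u)\cap S=N^-(v)\cap S$, which is impossible.
\end{proof}

The sets $P_i$ are disjoint, so $LD(D)\geq m$. Together with~\eqref{eq: upper}, this proves Theorem~\ref{theorem: ratio}.\qed

\section{Proof of Theorem~\ref{theorem: redblue}}

Let $G$ be identifiable on $n\geq2$ vertices, and put $k=\msep(G)\geq1$. For each colouring $\chi$, fix a set $S_\chi$ of exactly $k$ vertices that separates all bichromatic pairs. We begin with a variant of a counting argument from~\cite{dev}.

\begin{claim}\label{claim: counting}
There are a set $S$ of $k$ vertices and a set $U$ of at most $2k\log_2n$ vertices such that $S$ separates every pair not contained in $U$.
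\end{claim}

\begin{proof}
A set $S$ partitions $V$ into classes according to the value of $N[v]\cap S$. Among the sets of size $k$, choose $S$ with the largest number $r$ of classes. Each colouring $\chi$ is constant on the classes of $S_\chi$, so $2^n\leq n^k2^r$. Let $U$ be the union of the classes of $S$ of size at least two. Then $|U|\leq2(n-r)\leq2k\log_2n$.
\end{proof}

Choose $\chi$ uniformly at random, and then choose $w\in S_\chi$ uniformly at random. Any given pair is bichromatic with probability $1/2$, so it is split by $N[w]$ with probability at least $1/(2k)$. Apply Claim~\ref{claim: rounding} with $N=2k\log_2n$ and $\delta=1/(2k)$. It gives at most $6k+8k\log(2\log_2n)$ vertices that separate all pairs in $U$. Adding $S$ proves the upper bound.

For the lower bound, let $b$ be the largest integer with $b^2+b2^b+2b\leq n$. When $n$ is large we have $n\leq4^b$. Partition a set of $n$ vertices into blocks $B_1,\dots,B_b$ of size $b$, a set $K$ of size $2b$, and a remaining set $R$. Then
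\[
b2^b\leq|R|\leq4^b-2b-1.
\]
Choose distinct vertices $x_{i,Z}\in R$, one for each $i$ and each $Z\subseteq B_i$, and join $x_{i,Z}$ to the vertices of $Z$. Give the vertices of $R$ pairwise distinct neighbourhoods in $K$, each of size at least two. Let $G$ be the resulting graph, with no further edges.

\begin{claim}\label{claim: example}
The graph $G$ is identifiable, $\msep(G)\leq4b$, and $\sep(G)\geq b\log_2b$.
\end{claim}

\begin{proof}
Put $B=B_1\cup\dots\cup B_b$. The set $N[v]\cap K$ is empty for $v\in B$, equals $\{v\}$ for $v\in K$, and has size at least two and determines $v$ for $v\in R$. So $K$ separates every pair not contained in $B$. The vertices $x_{i,\{v\}}$ separate the pairs in $B$, and hence $G$ is identifiable.

Given a colouring, let $Z_i$ be the set of red vertices in $B_i$. Then $K$, together with the vertices $x_{i,B_i}$ and $x_{i,Z_i}$ for $1\leq i\leq b$, separates all bichromatic pairs. Thus $\msep(G)\leq4b$.

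Finally, a pair in $B_i$ can only be separated by vertices of $B_i\cup\{x_{i,Z}:Z\subseteq B_i\}$. At least $\log_2b$ of these are needed to separate all pairs in $B_i$. The sets in question are disjoint for different $i$, so $\sep(G)\geq b\log_2b$.
\end{proof}

As $b\geq\frac12\log_2n$, the ratio $\sep(G)/\msep(G)$ is at least $\frac14(\log_2\log_2n-1)$. Theorem~\ref{theorem: redblue} follows.\qed

\section{Concluding remarks}

We have made no attempt to optimise the constants in Theorem~\ref{theorem: random}, and our argument does not give an asymptotic formula.

\begin{question}
Does $\GLD(G(n,1/2))/\log n$ converge in probability to a constant? If so, what is the constant?
\end{question}

\noindent Explicit examples for Question~\ref{question: log} are likely to be hard to find. By Claim~\ref{claim: mu}, a graph with $\GLD(G)=O(\log n)$ has no clique or independent set of more than $O(\log n)$ vertices, so any such construction would be an explicit Ramsey graph of optimal order.

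The orientation in Theorem~\ref{theorem: ratio} can be found in polynomial time. The complexity of computing $\GLD(G)$ itself, which is also raised in~\cite{bdlp}, is not addressed by our results.

\begin{question}
Is it $\Sigma_2^p$-complete to decide, given $G$ and $k$, whether $\GLD(G)\geq k$?
\end{question}

\end{document}
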